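\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
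\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Regular Geometric Terms of the Jacquet--Rallis Relative Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For test functions with regular support at one place, Lu expressed each geometric term of the Jacquet--Rallis relative trace formula on the general linear group as a finite sum of regularized orbital integrals. We give a simpler proof of this theorem. Globally, a Hecke operator removes the truncation, and a height function lets us unfold all regular orbits by one argument. Locally, we show that the regularized orbital integrals do not depend on the Cayley transform used to define them.
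\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relative trace formula of Jacquet and Rallis \cite{JR} was designed to prove the Gan--Gross--Prasad conjecture \cite{GGP} for $\mathrm{U}(n)\times\mathrm{U}(n+1)$, and Zhang \cite{Zh14a} used it to do so under local conditions. Zydor \cite{Zy18,Zy20} constructed the formula for general test functions by truncation, and it was extended to Schwartz functions in \cite{CZ,BPCZ}. Its geometric terms are defined as constant terms of exponential polynomials. Computing them is a separate problem.

We recall the setting. Let $E/F$ be a quadratic extension of number fields, with quadratic character $\eta$, and let $\bA=\bA_F$. Put
\[
\rG'=\Res_{E/F}(\GL_n\times\GL_{n+1}),\qquad \rH_1=\Res_{E/F}\GL_n,\qquad \rH_2=\GL_n\times\GL_{n+1},
\]
with $\rH_1$ embedded diagonally in $\rG'$. On $\rH_2(\bA)$ put $\eta(g,h)=\eta(\det g)^{n+1}\eta(\det h)^n$. Let $\rB$ be the GIT quotient of $\rG'$ by $\rH_1\times\rH_2$, and let $\rG'_b$ be the fiber over $b\in\rB(F)$. For $f\in\cS(\rG'(\bA))$, the geometric term $I_b(f)$ regularizes
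\[
\int_{[\rH_1]}\int_{[\rH_2]}\sum_{\gamma\in\rG'_b(F)}f(h_1^{-1}\gamma h_2)\,\eta(h_2)\rd h_1\rd h_2 .
\]

\subsection{Global Results}
An element $\gamma\in\rG'(F)$ is \emph{regular} if its stabilizer is trivial. For such $\gamma$, Lu \cite{Lu} defined an Eulerian regularization $I_\gamma(f)$ of the integral of $f(h_1^{-1}\gamma h_2)\eta(h_2)$ over $\rH_1(\bA)\times\rH_2(\bA)$. His main theorem is the following.

\begin{theorem}[Lu; see Theorem \ref{thm:main}]\label{thm:intro}
Let $f=f_vf^v\in\cS(\rG'(\bA))$, where $v$ is a place of $F$ and $f_v$ is supported on regular elements. Then for every $b\in\rB(F)$,
\[
I_b(f)=\sum_\gamma I_\gamma(f),
\]
the sum being over the finitely many regular $\rH_1(F)\times\rH_2(F)$-orbits in $\rG'_b(F)$.
\end{theorem}

We give a new proof, including the twists by a Hecke character and by $|\det h_1|^s$ allowed in \cite[Theorem 6.1]{Lu}. We only need $f$ to vanish on the adelic orbits of the non-regular points of $\rG'_b(F)$.

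The difficulty is that, for most regular orbits, the integral twisted by $|\det h_1|^s$ converges for no $s$. Lu first treats the two orbits for which it converges in a half plane, using asymptotics of the modified kernels of all Rankin--Selberg parabolic subgroups. He reduces the other orbits to these by the descent theorem for geometric terms of Chaudouard--Zydor \cite[Th\'eor\`eme 6.4.6.1], extended to the twisted setting. We use neither the asymptotics nor the descent theorem. After the usual passage to the Lie algebra, the proof has two steps.
\begin{enumerate}
\item A spherical Hecke operator at an auxiliary place kills all constant terms of the test function. It multiplies both sides of the identity by the same nonzero number, and afterwards the modified kernel is the ordinary kernel.
\item Each regular element determines a cyclic subspace of $F^n$. We weight its term in the kernel by the $z$-th power of the height of this subspace. The weight is constant on the regular points of the cosets to which Poisson summation is applied, so the weighted kernel decreases rapidly. Its integral is entire in $(s,z)$. It unfolds for $\re z$ large, and at $z=0$ it is the geometric term.
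\end{enumerate}

\subsection{Local Results}
To match step (2) with Lu's definition, we show that $I_\gamma$ is the value at $z=0$ of a zeta integral weighted by the height (Proposition \ref{prop:zeta}). This proves that $I_\gamma$ is well defined, for which \cite{Lu} uses the Fourier transform and a stability theorem of Chaudouard \cite{Ch}. It also settles a question left open in \cite[\S5.3]{Lu}.

\begin{proposition}[See Corollary \ref{cor:sigma}]
The local and global regular orbital integrals are independent of the choice of Cayley transform.
\end{proposition}

\subsection{Remarks}
Both steps have predecessors. Kudla--Rallis \cite{KR} regularized divergent integrals with an element of the enveloping algebra, and Ichino \cite{Ic} did so with a Hecke operator. Lindenstrauss--Venkatesh \cite{LV} built convolution operators that kill constant terms. Zydor \cite{Zy18} computed the ``relatively regular semisimple'' terms by zeta integrals in several variables, and weights attached to canonical flags appear in Hoffmann's work \cite{Ho}. The estimate in step (2) adapts the classical Poisson summation proof that cuspidal kernels decay.

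We rely on Zydor's convergence and equivariance theorems, Tate's thesis, the Satake isomorphism and reduction theory. We also use the Luna slice, which is part of the definition of $I_\gamma$. From \cite{Lu} we take only definitions. The singular transfer theorem and the Fourier--Jacobi case of that paper are not considered here.

Section \ref{sec:prelim} contains the linear algebra, and Section \ref{sec:RTF} the passage to the Lie algebra. Section \ref{sec:local} treats orbital integrals. Steps (1) and (2) are carried out in Section \ref{sec:global}. The appendix checks that Zydor's theorem allows an arbitrary Hecke character, which is needed only for the twisted statement.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
\begin{itemize}
\item We extend $|\cdot|$ from $\bA^\times$ to $\bA_E^\times$ by $|t|=|\mathrm{N}_{E/F}t|^{1/2}$. Characters are evaluated on matrices through the determinant, and $\chi_s:=\chi|\cdot|^s$. We fix a unitary Hecke character $\xi$ of $E$, trivial on the diagonal $\R_{>0}$, and put $\chi=\eta\cdot\xi|_{\bA^\times}$. Theorem \ref{thm:intro} is the case $\xi=1$, $s=0$.
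\item Adelic groups carry Tamagawa measures. The letter $\Sigma$ denotes a sufficiently large finite set of places, containing the archimedean ones. We factor measures so that integral points have volume $1$ outside $\Sigma$.
\item Let $V=F^n$, $G=\GL(V)\subset\GL_{n+1}$ and $\fg=\mathfrak{gl}_{n+1}$. We write $X\cdot g=g^{-1}Xg$ and $\rR(g)\varphi(X)=\varphi(X\cdot g)$. For $a\in(\fg/G)(F)$, the fiber is $\fg_a$. The corner entry of $X=\left(\begin{smallmatrix}A&x\\ y&d\end{smallmatrix}\right)$ is constant on $\fg_a$. We usually drop it and write $X=(A,x,y)\in\mathrm{End}(V)\times V\times V^*$.
\item Let $\cF$ be the set of parabolic subgroups $P=M_PN_P$ of $\GL_{n+1}$ containing the upper triangular subgroup of $G$. Put $P_n=P\cap G$, and let $\fp=\fm_P\oplus\fn_P$ be the Lie algebra of $P$. For $Y\in\fm_P$, the coset $Y+\fn_P$ lies in one fiber. The maximal proper elements of $\cF$ are, for $1\le i\le n$, the stabilizers
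\[
P_i^+\ \text{ of }\ \langle e_1,\dots,e_i\rangle,\qquad P_i^-\ \text{ of }\ \langle e_1,\dots,e_{n-i},e_{n+1}\rangle .
\]
\end{itemize}

\subsection{The symmetric space $\rS$ and the Cayley transform}\label{ss:cayley}
Let $\rS=\{\beta\in\Res_{E/F}\GL_{n+1}:\beta\bar\beta=1\}$ and $\nu(\delta)=\delta\bar\delta^{-1}$. The map $\alpha(\gamma_n,\gamma_{n+1})=\nu(\gamma_n^{-1}\gamma_{n+1})$ identifies $\rS$ with the quotient of $\rG'$ by the free action of $\rH_1\times\GL_{n+1}$. By Hilbert 90, it matches rational orbits in $\rG'_b$ with $G(F)$-orbits in $\rS_b(F)$. It preserves stabilizers.

Fix $b$. Choose $\tau\in E^\times$ with $\bar\tau=-\tau$, and $\sigma\in E$ of norm one that is not an eigenvalue of the elements of $\rS_b$. The Cayley transform
\[
\fc(X)=-\sigma(1+\tau^{-1}X)(1-\tau^{-1}X)^{-1}
\]
is a $G$-equivariant isomorphism between the open sets $\det(X-\tau)\neq0$ of $\fg$ and $\det(\beta-\sigma)\ne0$ of $\rS$. It maps one fiber $\fg_a$ onto $\rS_b$.

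Let $\mu$ be a unitary Hecke character of $E$ extending $\eta^n$, taken trivial for even $n$. For $f\in\cS(\rG'(\bA))$ define $f^\rS_s\in\cS(\rS(\bA))$ by
\begin{equation}\label{eq:fS}
f_s^\rS(\nu(\delta))=\int_{\rH_1(\bA)}\int_{\GL_{n+1}(\bA)}f(h_1^{-1},h_1^{-1}\delta h)\,\xi_s(h_1)\mu(\delta h)\rd h\rd h_1 .
\end{equation}
Outside $\Sigma$ this is the characteristic function of the integral points. Multiply its $\Sigma$-component by a smooth compactly supported function on $\rB(F_\Sigma)$, equal to $1$ at $b$ and supported where $\det(\beta-\sigma)$ is invertible. Pull the product back by $\fc$, extend it by zero, and tensor with $\bigotimes_{w\notin\Sigma}1_{\fg(\cO_w)}$. This gives $\varphi_s\in\cS(\fg(\bA))$, holomorphic in $s$. Since $\fc$ matches the integral points of the two fibers outside $\Sigma$, we have
\begin{equation}\label{eq:phis}
\varphi_s=f_s^\rS\circ\fc\quad\text{on }\fg_a(\bA).
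\end{equation}

\subsection{The slice}
We recall the Luna slice at $a$ from \cite[\S3.2, Appendix B]{Zh14a} and \cite[\S\S3.4, 6.4]{CZ}. There is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_k$ in which $V_i$, for $i\ge1$, is a space of dimension $n_i$ over a field $F_i=F(\alpha_i)$. The minimal polynomials $p_i$ of the $\alpha_i$ are distinct. Put $F_0=F$, $r=\dim V_0$ and $H=\prod_{i=0}^k\GL_{F_i}(V_i)\subset G$. Let $\fh$ be the space of families $(A_i,x_i,y_i)_{0\le i\le k}$ of triples on the $F_i$-spaces $V_i$. Writing $(A',x',y')=\bigoplus_{i\ge1}(A_i,x_i,\mathrm{tr}_{F_i/F}\circ y_i)$, one defines on an open subset of $\fh$ the $H$-equivariant map
\[
\iota=\left(\begin{pmatrix}A_0&x^*y'\\ x'y^*&A'\end{pmatrix},x_0,y_0\right),\qquad y^*A_0^jx_0=y_0A_0^jx^*=\delta_{j,r-1}\quad(0\le j<r).
\]
If $r=0$, then $\iota=(A',x',y')$. There is a rational point $a_H$ of $\fh/H$ above $a$ whose $0$-th component is regular semisimple and whose $i$-th component is the image of $(\alpha_i,0,0)$. Near $a_H$, the map $\iota$ is \'etale on the quotients, and $(Y,g)\mapsto\iota(Y)\cdot g$ identifies $\fh\times^HG$ with the pullback of the space of triples on $V$. In particular,
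\begin{equation}\label{eq:slice}
\fh_{a_H}\times^HG\xrightarrow{\ \sim\ }\fg_a .
\end{equation}

\subsection{Regular orbits}
For $X=(A,x,y)$ put
\[
C(X)=F[A]x,\qquad U(X)=\bigcap_{j\ge0}\ker(yA^j).
\]
These are the controllable and unobservable subspaces of linear systems theory. Let $p_X$ be the characteristic polynomial of $A$ on $V/C(X)$.

\begin{lemma}\label{lem:reg}
The element $X$ is regular if and only if $p_X$ is prime to the characteristic polynomial of $A$ on $U(X)$. In that case $U(X)\subset C(X)$.
\end{lemma}

\begin{proof}
An element $g$ fixes $X$ if and only if $g-1\in\Hom_{F[A]}(V/C(X),U(X))$. This space vanishes exactly when the two polynomials are coprime. Then the natural map $U(X)\to V/C(X)$ vanishes as well.
\end{proof}

Let $Z_i^+=(\alpha_i+\sum_jE_{j,j+1},e_{n_i},0)$, a triple on $V_i\cong F_i^{n_i}$, and let $Z_i^-$ be its transpose. Fix a rational point $X_0$ over the $0$-th component of $a_H$. For $\varepsilon\in\{+,-\}^k$ put $Y_\varepsilon=(X_0,Z_1^{\varepsilon_1},\dots,Z_k^{\varepsilon_k})$.

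\begin{lemma}\label{lem:orbits}
The elements $X=\iota(Y_\varepsilon)$ represent the regular orbits in $\fg_a(F)$, and
\[
C(X)=V_0\oplus\bigoplus_{\varepsilon_i=+}V_i,\qquad p_X=\prod_{\varepsilon_i=-}p_i^{n_i}.
\]
In particular, a regular orbit in $\fg_a(F)$ is determined by $p_X$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice} and Hilbert 90, $\iota$ matches rational orbits and their stabilizers. The $0$-th fiber is a single free orbit. In the $i$-th fiber, $A_i-\alpha_i$ is nilpotent and $C\subset U$. By Lemma \ref{lem:reg} over $F_i$, regularity there means $C=V_i$ or $U=0$. These conditions give the orbits of $Z_i^+$ and $Z_i^-$.

If $r>0$, then $A^jx_0=A_0^jx_0$ for $j<r$ and $A^rx_0=A_0^rx_0+x'$. Hence $C(X)=V_0\oplus F[A']x'$, which is also true if $r=0$. As the $p_i$ are coprime, $F[A']x'=\bigoplus_iF[A_i]x_i$. Finally $F[A_i]$ contains $\alpha_i$, the semisimple part of $A_i$. So $F[A_i]x_i$ is $V_i$ or $0$ according to $\varepsilon_i$.
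\end{proof}

\begin{lemma}\label{lem:coset}
Let $P=P_i^\pm$ and $Y\in\fm_P(F)\cap\fg_a$. The regular elements $X$ of $Y+\fn_P(F)$ lie in a single $G(F)$-orbit, and they satisfy
\[
C(X)=C(Y)+\langle e_1,\dots,e_i\rangle\ \text{ if }P=P_i^+,\qquad C(X)=C(Y)\ \text{ if }P=P_i^- .
\]
\end{lemma}

\begin{proof}
For $P_i^+$, the space $W=\langle e_1,\dots,e_i\rangle$ is stable under $A$ and killed by $y$. So $W\subset U(X)\subset C(X)$ by Lemma \ref{lem:reg}, while $X$ and $Y$ induce the same triple on $V/W$. For $P_i^-$, the space $W=\langle e_1,\dots,e_{n-i}\rangle$ is stable under $A$ and contains $x$, and $X$ and $Y$ induce the same triple on $W$. In both cases the formula for $C(X)$ follows, and $p_X$ depends only on $Y$. Now apply Lemma \ref{lem:orbits}.
\end{proof}

\section{Coarse relative trace formulae}\label{sec:RTF}

\subsection{The Lie algebra}
We use Arthur's notation $H_P,\widehat\tau_P,T_P$ for $\GL_{n+1}$, with the sign $\epsilon_P=(-1)^{\dim\fa_P-1}$. For $\varphi\in\cS(\fg(\bA))$ and $g\in G(\bA)$ put
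\begin{align*}
k_{\varphi,P}(g)&=\sum_{Y\in\fm_P(F)\cap\fg_a}\int_{\fn_P(\bA)}\varphi((Y+N)\cdot g)\rd N,\\
k^T_\varphi(g)&=\sum_{P\in\cF}\epsilon_P\sum_{\delta\in P_n(F)\backslash G(F)}\widehat\tau_P(H_P(\delta g)-T_P)\,k_{\varphi,P}(\delta g).
\end{align*}
For each $g$, the sums over $\delta$ have finitely many nonzero terms.

\begin{theorem}[Zydor]\label{thm:zydor}
For sufficiently positive $T$, the integral $I_a^T(\varphi,s)=\int_{[G]}k_\varphi^T(g)\chi_s(g)\rd g$ converges absolutely. For $s\ne\pm1$ it is an exponential polynomial in $T$ whose purely polynomial part is a constant $I_a(\varphi,s)$. This constant is continuous in $\varphi$ and holomorphic in $s\neq\pm1$, and
\begin{equation}\label{eq:equiv}
I_a(\rR(g)\varphi,s)=\chi_s(g)^{-1}I_a(\varphi,s),\qquad g\in G(\bA).
\end{equation}
\end{theorem}

This is proved in \cite{Zy18} for $\chi=\eta$. Appendix \ref{app} gives the argument for general $\chi$.

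\subsection{The group}
For $P\in\cF$ let $P'=\Res_{E/F}(P_n\times P)$, and put
\[
K_{f,P}(h_1,h_2)=\sum_{m\in M_{P'}(F)\cap\rG'_b}\int_{N_{P'}(\bA)}f(h_1^{-1}muh_2)\rd u .
\]
Write $h_2=(g,h)$. The modified kernel is
\[
K_f^T(h_1,h_2)=\sum_{P\in\cF}\epsilon_P\sum_{\delta_1,\delta,\delta'}\widehat\tau_P(H_P(\delta g)-T_P)\,K_{f,P}(\delta_1h_1,(\delta g,\delta'h)),
\]
where $\delta_1\in P_n(E)\backslash\GL_n(E)$, $\delta\in P_n(F)\backslash G(F)$ and $\delta'\in P(F)\backslash\GL_{n+1}(F)$. By definition \cite[\S3.2]{Lu}, $I_b(f,\xi,s)$ is the purely polynomial part of the integral of $K_f^T(h_1,h_2)\xi_s(h_1)\eta(h_2)$ over $[\rH_1]\times[\rH_2]$. We use this integral only in iterated form, with $g$ outermost. The following reduction is standard, cf.\ \cite[\S5]{Zy20} and \cite[\S14]{CZ}. We include the proof because of the twist.

\begin{lemma}\label{lem:reduction}
We have $I_b(f,\xi,s)=I_a(\varphi_s,s)$.
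\end{lemma}

\begin{proof}
It suffices to prove, for each $P$ and $g$, that
\[
\int_{P_n(E)\backslash\GL_n(\bA_E)}\int_{P(F)\backslash\GL_{n+1}(\bA)}K_{f,P}(h_1,(g,h))\,\xi_s(h_1)\eta(g,h)\rd h\rd h_1=\chi_s(g)\,k_{\varphi_s,P}(g).
\]
The first component of $mu$ unfolds the integral over $h_1$. The subgroup $M_P(F)N_P(\bA)$ of the second component unfolds the integral over $h$. After the substitution $h_1\mapsto gh_1$, formula \eqref{eq:fS} turns the left side into
\[
\chi_s(g)\sum_{\substack{m\in M_P(E)/M_P(F)\\ \nu(m)\in\rS_b}}\int_{N_P(\bA_E)/N_P(\bA)}f_s^\rS(\nu(mu)\cdot g)\rd u .
\]
The same computation with absolute values justifies the interchanges.

By Hilbert 90, $\nu(m)$ runs once through $\rS_b(F)\cap M_P(E)$. For the same reason, $u\mapsto\nu(mu)$ is an isomorphism from $\Res_{E/F}N_P/N_P$ onto the variety of points of $\rS\cap\Res_{E/F}P$ with Levi component $\nu(m)$. The maps $\fc^{\pm1}$ are rational functions of a matrix, so they respect $P$ and the projection to $M_P$. Thus $\fc$ identifies this variety with $Y+\fn_P$, where $\fc(Y)=\nu(m)$. Two nowhere vanishing volume forms on an affine space differ by an element of $F^\times$, so the adelic measures agree. We conclude by \eqref{eq:phis}.
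\end{proof}

\section{Local Theory: Orbital integrals as zeta integrals}\label{sec:local}

Fix $\varepsilon$, and put $Y=Y_\varepsilon$, $X=\iota(Y)$ and $C=C(X)$. By Lemma \ref{lem:orbits}, $H$ preserves $C$ and its complement $\bigoplus_{\varepsilon_i=-}V_i$. Write $h=(h_+,h_-)$ accordingly. With $\chi_i=\chi\circ\mathrm{N}_{F_i/F}$, define the products of completed Hecke $L$-functions
\[
L^\pm(s)=\prod_{\varepsilon_i=\pm}\ \prod_{j=1}^{n_i}L(1-j\mp js,\chi_i^{\mp j}).
\]
The Euler product of $L^+$ converges absolutely for $\re s<-1$, and that of $L^-$ for $\re s>1$.

\subsection{Orbital integrals on the slice}
For $\phi\in\cS(\fh(F_\Sigma))$ put
\[
\cT_\Sigma(\phi;s',s)=\int_{H(F_\Sigma)}\phi(Y\cdot h)\,\chi_{s'}(h_+)\chi_s(h_-)\rd h .
\]
The computation in the next lemma goes back to Zhang \cite[\S6]{Zh14b}; see also \cite[\S5.1]{Lu}.

\begin{lemma}\label{lem:tate}
This integral converges absolutely if $\re s'<-1$ and $\re s>1$. Its quotient by $L^+_\Sigma(s')L^-_\Sigma(s)$ extends to an entire family of continuous linear forms. At almost every place $w$, we have $\cT_w(1_{\fh(\cO_w)};s',s)=L_w^+(s')L_w^-(s)$.
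\end{lemma}

\begin{proof}
The orbit of $X_0$ is closed and free, so the integral over $\GL(V_0)$ is that of a Schwartz function. At almost every $w$, the vectors $A_0^jx_0$ and the covectors $y_0A_0^j$ with $j<r$ form $\cO_w$-bases. Then $X_0\cdot h_0$ is integral only for $h_0\in\GL_r(\cO_w)$, and this factor contributes $1$.

Consider a factor $Z_i^+$ over a completion $F'$ of $F_i$, and put $m=n_i$. Let $\fn'$ be the space of triples $(A,x,0)$ with $A_{jl}=0$ for $l-j<2$ and with last coordinate of $x$ zero. The map $u\mapsto Z_i^+\cdot u$ is an isomorphism from the upper unipotent group onto $Z_i^++\fn'$. Indeed, $u^{-1}$ is recovered as the matrix $((A-\alpha_i)^{m-1}x,\dots,x)$. This map has Jacobian $\pm1$.

Use the Iwasawa decomposition, and take as coordinates on the diagonal torus $b_j=t_{j+1}/t_j$, where $t_{m+1}=1$. The integral over $\GL_m(F')$ becomes
\[
\int_{(F'^\times)^m}\phi^\flat(b)\prod_{j=1}^m\chi_i(b_j)^{-j}|b_j|^{1-j-js'}\,\mathrm{d}^\times b,\qquad
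\phi^\flat(b)=\int_K\int_{\fn'}\phi((Z(b)+N)\cdot k)\chi_i(k)\rd N\rd k .
\]
Here $K$ is the standard maximal compact subgroup, and $Z(b)$ is $Z_i^+$ with its $m$ off-diagonal entries $1$ replaced by $b_1,\dots,b_m$. The function $\phi^\flat$ is Schwartz and depends continuously on $\phi$. In the unramified case it is the characteristic function of the integral points. Transposition treats $Z_i^-$, with the character inverted. Doing this in all factors at once gives a Tate integral in several variables, and the assertions follow from Tate's thesis.
\end{proof}

\subsection{The regular orbital integral}
Let $\Delta$ be a basis of the line $\bigwedge^{\dim C}C\subset\bigwedge^{\dim C}V$. Using the standard local norms, define
\[
\hgt_X(g)=\prod_w\|g_w^{-1}\Delta\|_w,\qquad g\in G(\bA).
\]
By the product formula this depends only on $C$. The definition makes sense for every regular rational element, and we have
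\begin{equation}\label{eq:ht}
\hgt_{X\cdot\delta}(g)=\hgt_X(\delta g)\quad(\delta\in G(F)),\qquad \hgt_X(hg)=|\det h_+|^{-1}\hgt_X(g)\quad(h\in H(\bA)).
\end{equation}
Outside $\Sigma$, the local factor of $\hgt_X$ is $1$ on $G(\cO_w)$.

Write $\varphi\in\cS(\fg(\bA))$ as $\varphi_\Sigma\otimes\bigotimes_{w\notin\Sigma}1_{\fg(\cO_w)}$, and restrict it to the hyperplane where the corner entry is that of $a$. Multiply $\varphi_\Sigma$ by an invariant cutoff that equals $1$ at $a$ and is supported in a small neighbourhood of $a$. This does not change it on $\fg_a$. Let $\Omega_H\subset\fh(F_\Sigma)$ be the preimage of the corresponding neighbourhood of $a_H$. By the slice property, there is $\varphi'\in\cS(\Omega_H\times G(F_\Sigma))$ with
\begin{equation}\label{eq:lift}
\varphi_\Sigma(\iota(Y')\cdot g)=\int_{H(F_\Sigma)}\varphi'(Y'\cdot h,h^{-1}g)\rd h,\qquad Y'\in\Omega_H .
\end{equation}
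Put
\[
\phi_{s,z}(Y')=\int_{G(F_\Sigma)}\varphi'(Y',g)\chi_s(g)\hgt_X(g)^z\rd g .
\]
This is an entire function of $(s,z)$ with values in $\cS(\fh(F_\Sigma))$.

\begin{definition}[{\cite[\S\S5.2, 5.3, 6.1]{Lu}}]\label{def:I}
The regular orbital integral of the orbit of $X$ is
\[
I_X(\varphi,s)=L^+(s)L^-(s)\,\frac{\cT_\Sigma(\phi_{s,0};s,s)}{L^+_\Sigma(s)L^-_\Sigma(s)} .
\]
If $\gamma\in\rG'_b(F)$ and $\alpha(\gamma)$ is conjugate to $\fc(X)$, then $I_\gamma(f,\xi,s)=I_X(\varphi_s,s)$.
\end{definition}

Lu applies this recipe one place at a time and multiplies the normalized results. His local constants $\mu_w(\gamma_n\gamma_{n+1}^{-1})$ have product $1$. Taking $\varphi'$ to be a pure tensor shows that the two formulations agree on pure tensors. Both are continuous in $\varphi_\Sigma$, ours by the open mapping theorem applied to $\varphi'\mapsto\varphi_\Sigma$. So they agree in general.

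\begin{proposition}\label{prop:zeta}
The integral
\[
\zeta_X(\varphi,s,z)=\int_{G(\bA)}\varphi(X\cdot g)\chi_s(g)\hgt_X(g)^z\rd g
\]
converges absolutely if $\re s>1$ and $\re(s-z)<-1$. Its quotient by $L^+(s-z)L^-(s)$ extends to an entire function on $\C^2$, and $\zeta_X(\varphi,s,0)=I_X(\varphi,s)$. In particular, $I_X$ is independent of the choices of $\Sigma$, the cutoff and $\varphi'$. It satisfies \eqref{eq:equiv}.
\end{proposition}

\begin{proof}
Insert \eqref{eq:lift} in the integral over $G(F_\Sigma)$ and substitute $g\mapsto hg$. By \eqref{eq:ht}, the result is
\begin{equation}\label{eq:local}
\int_{G(F_\Sigma)}\varphi_\Sigma(X\cdot g)\chi_s(g)\hgt_X(g)^z\rd g=\cT_\Sigma(\phi_{s,z};s-z,s).
\end{equation}
The double integral converges absolutely, since the convergence in Lemma \ref{lem:tate} uses only rapid decay.

For $w\notin\Sigma$, the isomorphism \eqref{eq:slice} extends over $\cO_w$, and $H$-torsors over $\cO_w$ are trivial. Hence, on the fiber, \eqref{eq:lift} holds for $1_{\fg(\cO_w)}$ with $\varphi'=1_{\fh(\cO_w)}\otimes1_{G(\cO_w)}$. By the same substitution and Lemma \ref{lem:tate}, the local integral at $w$ is $L_w^+(s-z)L_w^-(s)$. This computation also applies with $\chi$ replaced by $1$, which gives absolute convergence. Therefore
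\[
\zeta_X(\varphi,s,z)=L^+(s-z)L^-(s)\,\frac{\cT_\Sigma(\phi_{s,z};s-z,s)}{L^+_\Sigma(s-z)L^-_\Sigma(s)} .
\]
The fraction is entire by Lemma \ref{lem:tate}, and at $z=0$ we obtain Definition \ref{def:I}. Finally, translating $\varphi$ by $g$ translates $\varphi'$ in its second variable, for $\Sigma$ large. This multiplies $\phi_{s,0}$ by $\chi_s(g)^{-1}$.
\end{proof}

\begin{corollary}\label{cor:sigma}
The integral $I_\gamma(f,\xi,s)$ and its local analogues are independent of $\sigma$ and $\tau$.
\end{corollary}

\begin{proof}
Take $X$ with $\fc(X)=\alpha(\gamma)$. By \eqref{eq:phis}, $\zeta_X(\varphi_s,s,z)$ depends only on $f_s^\rS$, $\alpha(\gamma)$ and $C(X)$. View $X$ as a matrix of size $n+1$. Then
\[
(C(X)\oplus Fe_{n+1})\otimes_FE=E[X]e_{n+1}=E[\alpha(\gamma)]e_{n+1},
\]
so $C(X)$ is determined by $\gamma$. The proof of \eqref{eq:local} works for any regular element over a single local field, which gives the local statement in the same way.
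\end{proof}

\section{Global Theory: Regular supported functions}\label{sec:global}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $b\in\rB(F)$ and $f\in\cS(\rG'(\bA))$. Suppose that $f$ vanishes on the $\rH_1(\bA)\times\rH_2(\bA)$-orbit of every non-regular element of $\rG'_b(F)$. Then, as meromorphic functions of $s$,
\[
I_b(f,\xi,s)=\sum_\gamma I_\gamma(f,\xi,s),
\]
where $\gamma$ runs over the regular rational orbits in $\rG'_b(F)$. Each term is holomorphic for $|\re s|<1$.
\end{theorem}

The hypothesis holds for every $b$ if $f=f_vf^v$ with $f_v$ regular supported. So this contains Theorem \ref{thm:intro}. We deduce it from the Lie algebra version.

\begin{proposition}\label{prop:lie}
Suppose that $\varphi\in\cS(\fg(\bA))$ satisfies
\begin{equation}\label{eq:R}
\varphi(X\cdot g)=0\quad\text{for all non-regular }X\in\fg_a(F)\text{ and all }g\in G(\bA).
\end{equation}
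Then $I_a(\varphi,s)=\sum_XI_X(\varphi,s)$, where $X$ runs over the regular orbits in $\fg_a(F)$.
\end{proposition}

\subsection{Removing the truncation}
Call $\psi\in\cS(\fg(\bA))$ \emph{cuspidal} if
\[
\int_{\fn_P(\bA)}\psi((Y+N)\cdot g)\rd N=0
\]
for all proper $P\in\cF$, all $Y\in\fm_P(\bA)$ and all $g\in G(\bA)$. Integrating in stages, it is enough to check this for maximal $P$.

\begin{lemma}\label{lem:hecke}
Let $w$ be a finite place at which $\chi$ is unramified. There is an element $\kappa$ of the spherical Hecke algebra of $G(F_w)$ with the following properties.
\begin{enumerate}
\item $\rR(\kappa)\varphi$ is cuspidal for every $G(\cO_w)$-invariant $\varphi\in\cS(\fg(\bA))$.
\item The entire function $\widehat\kappa(s)=\int_{G(F_w)}\kappa(g)\chi_s(g)^{-1}\rd g$ has no zero with $|\re s|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer and $q$ the cardinality of the residue field. For a standard parabolic subgroup $MN$ of $G$, with modulus $\delta$, put $\kappa^M(m)=\delta(m)^{1/2}\int_{N(F_w)}\kappa(mu)\rd u$. The Satake isomorphism \cite[\S4]{Ca} identifies the spherical Hecke algebra of $M$ with the invariants of its Weyl group in $\C[\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}]$, and $\kappa\mapsto\kappa^M$ with the inclusion. Translation by a central element $\diag(\varpi^{m_j})$ of $M$ corresponds to $\prod_j\lambda_j^{m_j}$. If $\Phi$ is left $N(F_w)$-invariant and right $G(\cO_w)$-invariant, the Iwasawa decomposition gives
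\begin{equation}\label{eq:satake}
\int_{G(F_w)}\kappa(g)\Phi(mg)\rd g=\delta(m)^{1/2}\int_{M(F_w)}\kappa^M(m')\,(\delta^{-1/2}\Phi)(mm')\rd m' .
\end{equation}

Put $c_i=q^{i+i(n-i)/2}$ and $\lambda_J=\prod_{j\in J}\lambda_j$. Let $\kappa$ correspond to the symmetric Laurent polynomial
\[
\prod_{\emptyset\ne J\subset\{1,\dots,n\}}(\lambda_J-c_{|J|})(\lambda_J^{-1}-c_{|J|}).
\]

For (1), take $P=P_i^+$ and $t=\diag(\varpi^{-1}1_i,1_{n-i})$, or $P=P_i^-$ and $t=\diag(1_{n-i},\varpi1_i)$. Let $M$ be the standard Levi subgroup of $P_n$. Consider $\Phi(g)=\int_{\fn_P(\bA)}\varphi((Y+N)\cdot g)\rd N$ as a function of $g_w$. It has the invariance required in \eqref{eq:satake}. Since $t$ fixes $Y$ and scales $\fn_P$ by $\varpi$, we have $\Phi(tg)=q^{i(n+1-i)}\Phi(g)$. Also $\delta(t)=q^{i(n-i)}$. So translation by $t$ multiplies $\delta^{-1/2}\Phi$ by $c_i$. By construction $\kappa^M$ is divisible by $t-c_i$ in the Hecke algebra of $M$. Thus \eqref{eq:satake} vanishes on $M(F_w)$, and hence on $G(F_w)$ by the Iwasawa decomposition.

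For (2), apply \eqref{eq:satake} to the diagonal torus and $\Phi=\chi_s^{-1}$. It shows that $\widehat\kappa(s)$ is the value of our polynomial at $\lambda_j=q^{(n+1-2j)/2}\chi_s(\varpi)^{-1}$. If $|J|=i$ and $|\re s|<1$, then $|\lambda_J|^{\pm1}\le q^{i(n-i)/2+i|\re s|}<c_i$ at this point.
\end{proof}

\subsection{The weighted kernel}
For a regular $G(F)$-orbit $\fo\subset\fg_a(F)$, put
\[
\Theta_{\psi,\fo}(g,z)=\sum_{X\in\fo}\psi(X\cdot g)\hgt_X(g)^z .
\]
By \eqref{eq:ht}, this is left $G(F)$-invariant.

\begin{lemma}\label{lem:decay}
If $\psi$ is cuspidal and satisfies \eqref{eq:R}, then
\[
\int_{[G]}\Theta_{\psi,\fo}(g,z)\chi_s(g)\rd g
\]
converges absolutely, uniformly for $(s,z)$ in compact sets and $\psi$ in bounded sets. In particular, it is entire in $(s,z)$.
\end{lemma}

\begin{proof}
Let $A^+$ be the set of $t=\diag(t_1,\dots,t_n)$ with $t_1\ge\dots\ge t_n>0$, embedded diagonally at the archimedean places. By reduction theory there is a compact set $\Omega\subset G(\bA)$ such that $\int_{[G]}|\Psi|\ll\int_{A^+}\sup_{c\in\Omega}|\Psi(tc)|\,\mathrm{d}^\times t$ for all $\Psi$. Put $t_{n+1}=1$ and $R=\max_{i,j\le n+1}t_i/t_j$. It suffices to show that $\Theta_{\psi,\fo}(tc,z)\ll_mR^{-m}$ for every $m$.

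Insert $t_{n+1}$ into the decreasing list $t_1,\dots,t_n$. Two consecutive terms then have ratio at least $R^{1/n}$. Let $P=P_i^\pm$ be the stabilizer of the span of the basis vectors before this gap, and write $\fg=\bar\fn\oplus\fm\oplus\fn$ accordingly. The action of $t$ multiplies each matrix entry by at least $R^{-1}$, and each entry of $\bar\fn$ by at least $R^{1/n}$.

Let $\psi_c=\rR(c)\psi$. Let $\widehat\psi_c$ be its partial Fourier transform along $\fn$ for the trace pairing, a function on $\fm(\bA)\oplus\bar\fn(\bA)$. As $c$ varies, these functions form bounded families of Schwartz functions. So for rational $\Xi$, they vanish at $\Xi\cdot t$ unless $\Xi$ lies in the lattice $\Lambda$ of matrices with entries in a fixed fractional ideal. Fix a norm $|\cdot|$ on $\fg(F_\infty)$. We use two bounds for $\Xi\in\Lambda$.
\begin{enumerate}
\item[(a)] Suppose that the $\bar\fn$-component of $\Xi$ is nonzero. Then $|\Xi\cdot t|\gg R^{1/n}$ and $|\Xi\cdot t|\gg R^{-1}|\Xi|$, so $R(1+|\Xi|)\ll|\Xi\cdot t|^{2n+1}$. Hence $\psi_c(\Xi\cdot t)$ and $\widehat\psi_c(\Xi\cdot t)$ are $\ll_m(R(1+|\Xi|))^{-m}$ for every $m$.
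\item[(b)] Suppose that $\Xi=(A,x,y)$ and that $C(X)$ is spanned by some of the vectors $e_l$ and $A^jx$, $j<n$. Then $\hgt_X(tc)^{\pm1}\ll(R(1+|\Xi|))^B$ for a fixed $B$. Indeed, take $\Delta$ to be a wedge of such vectors. Its height is at least $1$ by the product formula, and is at most polynomial in $|\Xi|$. Applying $(tc)^{-1}$ changes it by at most a fixed power of $R$.
\end{enumerate}
By (b) with $\Xi=X$, the series $\Theta_{\psi,\fo}$ converges absolutely for all $z$. By (a) and (b), its terms with $X\notin\fp(F)$ contribute $O(R^{-m})$.

Group the remaining terms into cosets $Y+\fn(F)$, with $Y\in\fm(F)$. Consider a coset that meets $\fo$. By Lemma \ref{lem:coset}, all its regular elements lie in $\fo$ and have the same subspace $C(X)$, hence the same height $\omega_Y$ at $tc$. By \eqref{eq:R}, its non-regular elements can be added to the sum without changing it. By Poisson summation, the coset contributes
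\[
\omega_Y^z\sum_{N\in\fn(F)}\psi_c((Y+N)\cdot t)=\omega_Y^z\,\delta_P(t)\sum_{\bar N\in\bar\fn(F)}\widehat\psi_c((Y+\bar N)\cdot t).
\]
The term $\bar N=0$ vanishes because $\psi$ is cuspidal. For the other terms, apply (a) with $\Xi=Y+\bar N$. By Lemma \ref{lem:coset}, (b) applies to $\omega_Y$ with $\Xi=Y$. The modulus $\delta_P(t)$ is at most a fixed power of $R$. Summing over $Y+\bar N\in\Lambda$, we again obtain $O(R^{-m})$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:lie}]
Choose a finite place $w$ at which $\chi$ is unramified and $\varphi$ is $G(\cO_w)$-invariant. Put $\psi=\rR(\kappa)\varphi$, with $\kappa$ as in Lemma \ref{lem:hecke}. This function is cuspidal. It is a finite linear combination of translates of $\varphi$, so it satisfies \eqref{eq:R}.

Let $X$ be a representative of a regular orbit $\fo$, as in Lemma \ref{lem:orbits}. The group $G(F)$ acts simply transitively on $\fo$. So in the domain of absolute convergence given by Proposition \ref{prop:zeta}, unfolding yields
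\[
\int_{[G]}\Theta_{\psi,\fo}(g,z)\chi_s(g)\rd g=\zeta_X(\psi,s,z).
\]
The left side is entire by Lemma \ref{lem:decay}, so the identity continues to $\C^2$. At $z=0$, Proposition \ref{prop:zeta} gives
\begin{equation}\label{eq:key}
\int_{[G]}\Theta_{\psi,\fo}(g,0)\chi_s(g)\rd g=I_X(\psi,s)=\widehat\kappa(s)\,I_X(\varphi,s).
\end{equation}
On the other hand, $k_{\psi,P}=0$ for all proper $P$. Together with \eqref{eq:R}, this gives $k_\psi^T=\sum_\fo\Theta_{\psi,\fo}(\cdot,0)$ for every $T$. By \eqref{eq:equiv} and \eqref{eq:key},
\[
\widehat\kappa(s)\,I_a(\varphi,s)=I_a(\psi,s)=\widehat\kappa(s)\sum_XI_X(\varphi,s).
\]
Since $\widehat\kappa$ is not identically zero, we can divide by it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fS} and \eqref{eq:phis}, each $\varphi_s$ satisfies \eqref{eq:R}. By Subsection \ref{ss:cayley}, the regular orbits in $\rG'_b(F)$ and in $\fg_a(F)$ correspond. The identity now follows from Lemma \ref{lem:reduction}, Proposition \ref{prop:lie} and Definition \ref{def:I}.

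The same $w$ and $\kappa$ serve for all $\varphi_s$. By the uniformity in Lemma \ref{lem:decay}, the left side of \eqref{eq:key} remains entire in $s$ when $\varphi=\varphi_s$. So $\widehat\kappa(s)I_\gamma(f,\xi,s)$ is entire, and the last assertion follows from Lemma \ref{lem:hecke}(2).
\end{proof}

\begin{remark}
Suppose that $C(X)=V$, that is, $\gamma$ lies in the open set $\rG'_+$ of \cite{Lu}. Then all signs are $+$, and the condition $\re s>1$ in Proposition \ref{prop:zeta} is not needed. So for $\re s<-1$, $I_\gamma(f,\xi,s)$ is the absolutely convergent orbital integral. A function supported in $\rG'_+$ at one place vanishes on all other orbits. Thus \cite[Theorem 1.2]{Lu} is a special case of Theorem \ref{thm:main}.
\end{remark}

\appendix

\section{Equivariance of the twisted distributions}\label{app}

We prove Theorem \ref{thm:zydor} for general $\chi$. The argument is that of Arthur \cite{Ar} and Zydor \cite[\S4]{Zy18}. It rests on three published facts that do not involve $\chi$.

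For $Q\in\cF$, define $k_\varphi^{Q,T}$ like $k_\varphi^T$, summing over $P\subset Q$ and $\delta\in P_n(F)\backslash Q_n(F)$, with $\epsilon_P\epsilon_Q\widehat\tau_P^Q$ in place of $\epsilon_P\widehat\tau_P$. Let $M=M_Q\cap G$, and write $M(\bA)=A_Q\times M^\flat$. Here $A_Q$ consists of positive real scalars in the blocks of $M_Q$ not containing $e_{n+1}$, and $M^\flat$ is the subgroup on which those blocks have determinants of absolute value $1$. The map $H_Q$ identifies $A_Q$ with $\bar\fa_Q=\fa_Q/\fa_{\GL_{n+1}}$. Define a linear form $\rho_{Q,s}$ on $\bar\fa_Q$ by
\[
e^{\rho_{Q,s}(H_Q(t))}=\delta_Q(t)\delta_{Q_n}(t)^{-1}|\det t|^s,\qquad t\in A_Q .
\]
The three facts are the following.
\begin{enumerate}
\item For $T$ sufficiently positive and every real $r$, the integral $\int_{M(F)\backslash M^\flat}|k_\varphi^{Q,T}(m)||\det m|^r\rd m$ is finite \cite[\S\S3--4]{Zy18}.
\item Arthur's functions $\Gamma'_Q(H,X)$ on $\bar\fa_Q\times\bar\fa_Q$ are bounded and compactly supported in $H$, locally uniformly in $X$. They satisfy $\widehat\tau_P(H-X)=\sum_{Q\supset P}\epsilon_Q\widehat\tau_P^Q(H)\Gamma'_Q(H,X)$ \cite[\S2]{Ar}.
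\item For $s\ne\pm1$, the function $p_{Q,s}(X)=\int_{\bar\fa_Q}\Gamma'_Q(H,X)e^{\rho_{Q,s}(H)}\rd H$ is an exponential polynomial. Its purely polynomial part is a constant $c_Q(s)$, rational in $s$ with poles only at $\pm1$ (\cite[Lemma 2.2]{Ar}, \cite[Lemme 3.5]{Zy20}).
\end{enumerate}
The convergence of $I_a^T$ is the case $Q=\GL_{n+1}$ of (1). By Fatou's lemma, the integral in (1) is a lower semicontinuous seminorm in $\varphi$, so it is continuous. In particular it is bounded on the translates of $\varphi$ by the standard maximal compact subgroup $K$ of $G(\bA)$.

Fix $T$. Let $g_1\in G(\bA)$, and let $T'$ be sufficiently positive. By (2),
\[
k^{T'}_{\rR(g_1^{-1})\varphi}(gg_1)=\sum_{Q\in\cF}\ \sum_{\delta\in Q_n(F)\backslash G(F)}\Gamma'_Q\big(H_Q(\delta g)-T_Q,\ T'_Q-T_Q+H_Q(\delta g)-H_Q(\delta gg_1)\big)\,k_\varphi^{Q,T}(\delta g).
\]
Integrate against $\chi_s(g)$, unfold, and write $g=utmk$ with $u\in N_{Q_n}(\bA)$, $t\in A_Q$, $m\in M^\flat$ and $k\in K$. We have $k_\varphi^{Q,T}(utmk)=\delta_Q(t)k_\varphi^{Q,T}(mk)$ and $\chi(t)=1$. With compatible measures, integrating first over $t$ gives
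\[
\chi_s(g_1)^{-1}I_a^{T'}(\rR(g_1^{-1})\varphi,s)=\sum_{Q\in\cF}\int_Kp_{Q,s}\big(T'_Q-T_Q-H_Q(kg_1)\big)\,J_Q(k,s)\rd k,
\]
where
\[
J_Q(k,s)=\int_{M(F)\backslash M^\flat}k_\varphi^{Q,T}(mk)\,\chi_s(mk)\,\delta_{Q_n}(m)^{-1}e^{\rho_{Q,s}(T_Q-H_Q(m))}\rd m .
\]
On $M^\flat$, the last two factors are constant multiples of powers of $|\det m|$. So everything converges absolutely by (1) and (2), and $J_Q$ is entire in $s$ and continuous in $\varphi$. By (3), the right side is an exponential polynomial in $T'$ with purely polynomial part
\[
\sum_{Q\in\cF}c_Q(s)\int_KJ_Q(k,s)\rd k .
\]
This depends on neither $T'$ nor $g_1$, which proves Theorem \ref{thm:zydor}. \qed

\end{document}
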